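\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm0}{Theorem}
\newtheorem*{thmmon}{Monodromy Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bt}{\mathbb{T}}
\DeclareMathOperator{\rk}{Rank}

\title[Artin kernels and sublevel complexes]{The homology of right-angled Artin kernels via sublevel complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the main theorem of Artal, Cogolludo, L\'opez de Medrano and Matei on the $\KK[t^{\pm1}]$-module structure of the homology of non-resonant right-angled Artin kernels, where $\KK$ is a field of characteristic zero. Locally at a prime, this module is the sum of the homology groups of the sublevel complexes of a weight on the flag complex, and the prime acts through the inclusion maps. The formulas of the theorem then become dimension counts. The same count gives the number of Jordan blocks of every size, with no acyclicity hypothesis.
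\end{abstract}

\maketitle

\section*{Introduction}

The homology of the kernel of a character of a right-angled Artin group is controlled by a finite simplicial complex. This note concerns the monodromy action on that homology. Its purpose is to give a short proof of the main theorem of~\cite{ACLM}.

Let $\Gamma$ be a finite simplicial graph with vertex set $V$ and flag complex $\cF$. The right-angled Artin group $G_\Gamma$ is generated by $V$, with the relations saying that adjacent vertices commute. Fix an epimorphism $\chi:G_\Gamma\to\bz$ which is \emph{non-resonant}, meaning that $n_v:=\chi(v)\neq0$ for all $v\in V$, and fix a field $\KK$ of characteristic zero. The quotient $\bz$ acts on the homology of the \emph{Artin kernel} $A^\chi_\Gamma:=\ker\chi$, making it a module over $\Lambda:=\KK[t^{\pm1}]$. Papadima and Suciu found the general shape of this module. Below, $\tilde h_k$ is the reduced Betti number over $\KK$, $\partial_{k+1}$ is the boundary map on the $(k+1)$-chains of $\cF$, and $\Phi_d$ is the $d$-th cyclotomic polynomial.

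\begin{thm0}[\cite{PS}]\label{thm:ps}
For $k\geq0$ there are integers $r_{k,j}(d)\geq0$ such that
\[
H_{k+1}(A^\chi_\Gamma;\KK)\cong
\Lambda^{\tilde h_k(\cF)}\oplus
\bigl(\Lambda/\langle t-1\rangle\bigr)^{\rk\partial_{k+1}}\oplus
\bigoplus_{d>1}\bigoplus_{j>0}\bigl(\Lambda/\langle\Phi_d^j\rangle\bigr)^{r_{k,j}(d)}.
\]
\end{thm0}

Artal, Cogolludo, L\'opez de Medrano and Matei showed that only exponents $j\leq k+2$ occur. For $k$-acyclic $\cF$, their main theorem \cite[Theorem~5.1]{ACLM} also computes the length of the $\Phi_d$-primary part, its number of summands, the number $r_{k,k+2}(d)$, and the largest exponent present. It is Theorem~\ref{thm:main} below, where one misprinted index is corrected (see Remark~\ref{rem:index}). They summarize the qualitative conclusions as follows.

\begin{thmmon}[\cite{PS,ACLM}]
Let $t$ act on the torsion submodule of $H_{k+1}(A^\chi_\Gamma;\KK)$.
\begin{enumerate}[label=\rm(\arabic*)]
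\item Its characteristic polynomial is a product of polynomials $\Phi_d$, with each $d$ dividing some $n_v$.
\item It is semisimple at the eigenvalue $1$.
\item No Jordan block is larger than $k+2$.
\end{enumerate}
\end{thmmon}

We prove all of these statements, including Theorem~\ref{thm:ps}, from one observation. Let $\cF_p\subset\cF$ consist of the simplices having at most $p$ vertices $v$ with $d\mid n_v$. Then, locally at $\Phi_d$, the module $H_{k+1}(A^\chi_\Gamma;\KK)$ is obtained by extension of scalars from
\[
\tilde H_k(\cF_0)\oplus\tilde H_k(\cF_1)\oplus\tilde H_k(\cF_2)\oplus\cdots,
\]
where $\Phi_d$ moves each summand to the next by the map induced by inclusion. The bound $k+2$ holds because $\cF_{k+2}$ contains the $(k+1)$-skeleton. The exponents are read from the ranks of the inclusion maps.

Let us compare this with earlier work. In \cite{PS} the torsion is reduced to the diagonalization of monomial matrices over a power series ring. The proof in \cite{ACLM} studies their Fitting ideals: it characterizes the non-zero minors by acyclic pairs of subcomplexes, minimizes the weight of such pairs, and compares pairs of different sizes by exchanging simplices. Blasco, Cogolludo and Mart\'inez-P\'erez \cite{BCM} later determined all the exponents, for the larger class of even Artin groups of FC-type, from relative Euler characteristics of the pages of a multiplicity spectral sequence. Thus it is already known that the weights determine every exponent in a computable way. For weighted simplicial homology over a power series ring, a structure theorem is obtained in \cite{LR,BDLR} by constructing adapted bases and a pairing of simplices. The proof given here needs no minors, spectral sequences, adapted bases or pairings.

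The ingredients are not new. The weights and the double cover are those of \cite{ACLM}. Comparing a weighted chain complex with the ordinary one by rescaling simplices is a standard device, see \cite{SV,PaS,ACLM}. Encoding a filtration as a graded module over a polynomial ring is the Rees construction, in the form used by Zomorodian and Carlsson \cite{ZC} for persistent homology. Our contribution is to identify the localized homology of an Artin kernel with this graded module and to deduce the theorem directly from the grading.

Section~\ref{sec:settings} introduces the two chain complexes to be compared. Section~\ref{sec:torsion} compares them and proves Theorem~\ref{thm:ps} and the Monodromy Theorem. Section~\ref{sec:even} treats the double cover. The main theorem is stated and proved in Section~\ref{sec:main}, and Section~\ref{sec:examples} gives two examples.

\section{Settings}\label{sec:settings}
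\numberwithin{equation}{section}

\subsection{The toric complex and its cyclic cover}
\mbox{}

The simplices of $\cF$ are the cliques of $\Gamma$, including the empty one in dimension $-1$. Order $V$, and let $\tilde C_*(\cF)$ be the augmented chain complex over $\KK$. Its differential is
\[
\partial\sigma=\sum_{v\in\sigma}\varepsilon(\sigma,v)\,\sigma_v,
\qquad \sigma_v:=\sigma\setminus\{v\},\quad
\varepsilon(\sigma,v):=(-1)^{\#\{w\in\sigma\,\mid\, w<v\}}.
\]

We use the classical fact that the toric complex $\bt:=\bigcup_{\sigma\in\cF}(\mathbb S^1)^\sigma\subset(\mathbb S^1)^V$ is a $K(G_\Gamma,1)$, see \cite{CD,MV}. Hence $H_*(A^\chi_\Gamma;\KK)$ is the homology of the infinite cyclic cover $\bt^\chi$ defined by $\chi$, with $t$ acting as a deck transformation.

A $k$-simplex $\sigma$ gives a $(k+1)$-dimensional cube of $\bt$. Let $\sigma^\chi$ be the lift of this cube whose initial corner is a fixed base point of $\bt^\chi$. Its two faces transverse to the direction $v$ are $\sigma_v^\chi$ and $t^{n_v}\sigma^\chi_v$. So $C_{k+1}(\bt^\chi)$ is the free $\Lambda$-module on the $\sigma^\chi$ with $\dim\sigma=k$, and
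\begin{equation}\label{eq:boundary}
\partial\sigma^\chi=\sum_{v\in\sigma}\varepsilon(\sigma,v)\,(t^{n_v}-1)\,\sigma_v^\chi .
\end{equation}

\subsection{The complex associated with a weight}
\mbox{}

Let $f\in\Lambda$ be irreducible. The \emph{weight} $\omega(v)$ of a vertex is the multiplicity of $f$ in $t^{n_v}-1$. In characteristic zero $t^{n_v}-1$ is square-free, and up to a unit it is the product of the $\Phi_d$ with $d\mid n_v$. Therefore, if $f\mid\Phi_d$, then $\omega$ equals
\[
\omega_d(v):=\begin{cases}1&\text{if }d\mid n_v,\\0&\text{otherwise,}\end{cases}
\]
and if $f$ divides no cyclotomic polynomial, then $\omega=0$. Put $\omega(\sigma):=\sum_{v\in\sigma}\omega(v)$ and define the \emph{sublevel complexes}
\[
\cF_p:=\{\sigma\in\cF\mid\omega(\sigma)\leq p\},\qquad p\geq0.
\]

Let $s$ be a variable, and consider the complex of $\KK[s]$-modules
\[
D_*:=\bigoplus_{p\geq0}s^p\,\tilde C_*(\cF_p)\ \subset\ \KK[s]\otimes_\KK\tilde C_*(\cF).
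\]
It is free, with basis $e_\sigma:=s^{\omega(\sigma)}\sigma$ for $\sigma\in\cF$. The differential preserves each summand, so
\begin{equation}\label{eq:M}
M_k:=H_k(D_*)=\bigoplus_{p\geq0}s^p\,\tilde H_k(\cF_p),
\end{equation}
and $s$ acts on $M_k$ by the maps $\tilde H_k(\cF_p)\to\tilde H_k(\cF_{p+1})$ induced by inclusion.

\section{The torsion part of the homology}\label{sec:torsion}

\subsection{Localization}
\mbox{}

Keep $f$ and $\omega$ as above. Let $R:=\Lambda_{\langle f\rangle}$ be the local ring at $f$, regarded as a $\KK[s]$-algebra by $s\mapsto f$.

\begin{lem}\label{lem:key}
There is an isomorphism of $R$-modules
\[
H_{k+1}(A^\chi_\Gamma;\KK)\otimes_\Lambda R\cong M_k\otimes_{\KK[s]}R.
\]
\end{lem}

\begin{proof}
Put $P_\sigma:=\prod_{v\in\sigma}(t^{n_v}-1)$, which is non-zero by non-resonance. Consider the injective $R$-linear maps
\[
C_{*+1}(\bt^\chi)\otimes_\Lambda R
\xrightarrow{\ \sigma^\chi\mapsto P_\sigma\sigma\ }
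R\otimes_\KK\tilde C_*(\cF)
\xleftarrow{\ e_\sigma\mapsto f^{\omega(\sigma)}\sigma\ }
D_*\otimes_{\KK[s]}R .
\]
Both are chain maps, the first by \eqref{eq:boundary} and the second by the definition of $D_*$. They have the same image, because $P_\sigma/f^{\omega(\sigma)}$ is a unit of $R$. So the two outer complexes are isomorphic. Finally, $R$ is torsion-free, hence flat, over each of the principal ideal domains $\Lambda$ and $\KK[s]$. Thus both tensor products commute with homology.
\end{proof}

\subsection{The exponents}
\mbox{}

Fix $k\geq0$. For $p,h\geq0$ put
\[
N_p:=\ker\bigl(\tilde H_k(\cF_p)\to\tilde H_k(\cF)\bigr),\qquad
\beta_h:=\sum_{p\geq0}\rk\bigl(N_p\to N_{p+h}\bigr),
\]
where all maps are induced by inclusions.

\begin{thm}\label{thm:exponents}
The $\Lambda$-module $H_{k+1}(A^\chi_\Gamma;\KK)$ has rank $\tilde h_k(\cF)$. Let $r_j$ be the number of summands $\Lambda/\langle f^j\rangle$ in its primary decomposition. Then
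\begin{equation}\label{eq:structure}
M_k\cong\KK[s]^{\tilde h_k(\cF)}\oplus\bigoplus_{j=1}^{k+2}\bigl(\KK[s]/\langle s^j\rangle\bigr)^{r_j},
\end{equation}
$r_j=0$ for $j>k+2$, and
\begin{equation}\label{eq:beta}
\sum_{j>h}(j-h)\,r_j=\beta_h\qquad\text{for all }h\geq0.
\end{equation}
In particular, $r_j=\beta_{j-1}-2\beta_j+\beta_{j+1}$ for all $j\geq1$.
\end{thm}

\begin{proof}
By \eqref{eq:M}, the natural map $M_k\to\KK[s]\otimes_\KK\tilde H_k(\cF)$ has kernel $N:=\bigoplus_ps^pN_p$. This map is bijective in each degree $p\geq k+2$, since $\cF_p$ then contains the $(k+1)$-skeleton of $\cF$. Hence $s^{k+2}N=0$. Also $M_k/N$ has finite codimension in a free module of rank $\tilde h_k(\cF)$, so it is free of the same rank.

This gives \eqref{eq:structure} for some integers $r_j$, with $N$ as the torsion part. Since $(\KK[s]/\langle s^j\rangle)\otimes_{\KK[s]}R=R/\langle f^j\rangle$, Lemma~\ref{lem:key} shows that the rank and the $r_j$ are those of $H_{k+1}(A^\chi_\Gamma;\KK)$.

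Both sides of \eqref{eq:beta} equal $\dim_\KK s^hN$: the left side by \eqref{eq:structure}, and the right side by \eqref{eq:M}. The last formula follows by taking second differences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ps} and of the Monodromy Theorem]
Apply Theorem~\ref{thm:exponents} to each irreducible $f$.

If $f$ divides no $t^{n_v}-1$, then $\cF_p=\cF$ for all $p$, so there is no $f$-torsion.

If $f=t-1$, then $\cF_p$ is the $(p-1)$-skeleton. The only $N_p$ that can be non-zero is $N_{k+1}$, which is the image of $\partial_{k+1}$. So $r_1=\rk\partial_{k+1}$ and $r_j=0$ for $j>1$.

For $d>1$, all the irreducible factors of $\Phi_d$ have the same weight $\omega_d$, hence the same numbers $r_j=:r_{k,j}(d)$, and these vanish for $j>k+2$. By the Chinese Remainder Theorem, the corresponding summands combine into $\bigoplus_j(\Lambda/\langle\Phi_d^j\rangle)^{r_{k,j}(d)}$.

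It remains to note that $t$ acts on $\Lambda/\langle\Phi_d^j\rangle$ with one Jordan block of size $j$ for each root of $\Phi_d$.
\end{proof}

\section{Even characters and the double cover}\label{sec:even}

From now on $d>1$ and $\omega=\omega_d$. Write $\ell_k(d):=\sum_jr_{k,j}(d)$ for $k\geq0$, and set $\ell_{-1}(d):=0$. Since $\chi$ is onto, some vertex has weight $0$. So the \emph{even character} $\rho:G_\Gamma\to\bz$ given by $\rho(v):=2^{\omega(v)}$ is onto, and its reduction $\rho_2$ modulo $2$ defines a double cover $\bt^{\rho_2}\to\bt$. Let $H^-_*(\bt^{\rho_2};\KK)$ be the $(-1)$-eigenspace of the deck involution.

\begin{prop}\label{prop:double}
For every $k\geq0$,
\[
\dim H^-_{k+1}(\bt^{\rho_2};\KK)=\tilde h_k(\cF)+\ell_k(d)+\ell_{k-1}(d).
\]
\end{prop}

\begin{proof}
The chain complex of $\bt^{\rho_2}$ is $C_*(\bt^\rho)\otimes_\Lambda\Lambda/\langle t^2-1\rangle$. As $2$ is invertible in $\KK$, the anti-invariant homology is computed by setting $t=-1$ in \eqref{eq:boundary} for $\rho$. The resulting differential is
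\[
\sigma^\rho\longmapsto-2\sum_{v\in\sigma,\ \omega(v)=0}\varepsilon(\sigma,v)\,\sigma_v^\rho .
\]
This is $-2$ times the differential of $D_*/sD_*$, because $\partial e_\sigma=\sum_{v\in\sigma}\varepsilon(\sigma,v)s^{\omega(v)}e_{\sigma_v}$. Hence $H^-_{k+1}(\bt^{\rho_2};\KK)\cong H_k(D_*/sD_*)$.

The long exact sequence of $0\to D_*\xrightarrow{s}D_*\to D_*/sD_*\to0$ yields
\[
0\to M_k/sM_k\to H_k(D_*/sD_*)\to\ker(s:M_{k-1}\to M_{k-1})\to0 .
\]
By \eqref{eq:structure}, the outer terms have dimensions $\tilde h_k(\cF)+\ell_k(d)$ and $\ell_{k-1}(d)$. For $k=0$ we use that $M_{-1}=0$, which holds because $\cF_0$ contains a vertex.
\end{proof}

\section{Main result}\label{sec:main}

The statement uses the filtration of \cite{ACLM}. Let $\cF^m$ be the $m$-skeleton of $\cF$, and let $\cF^m_p$ be the union of $\cF^{m-1}$ and the $m$-simplices of weight at most $p$. We call $\cF$ \emph{$k$-acyclic} if $\tilde H_i(\cF;\KK)=0$ for all $i\leq k$.

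\begin{thm}[{\cite[Theorem~5.1]{ACLM}}]\label{thm:main}
Let $k\geq0$ and let $\cF$ be $k$-acyclic. Then
\[
H_{k+1}(A^\chi_\Gamma;\KK)\cong
\bigl(\Lambda/\langle t-1\rangle\bigr)^{\rk\partial_{k+1}}\oplus
\bigoplus_{d>1}\bigoplus_{j=1}^{k+2}\bigl(\Lambda/\langle\Phi_d^j\rangle\bigr)^{r_{k,j}(d)},
\]
and the following hold for each $d>1$.
\begin{enumerate}[label=\rm(\alph*),itemsep=4pt]
\item\label{a} $\displaystyle\sum_{j=1}^{k+2}j\,r_{k,j}(d)=\sum_{i=k}^{k+1}\sum_{p=0}^{i}\tilde h_k(\cF^i_p)-(k+1)\,\tilde h_k(\cF^k)$.
\item\label{b} $\displaystyle\sum_{j=1}^{k+2}r_{k,j}(d)=\sum_{i=0}^k(-1)^{k-i}\dim H^-_{i+1}(\bt^{\rho_2};\KK)$.
\item\label{c} $r_{k,k+2}(d)=\rk\bigl(\tilde H_k(\cF^k_0)\to\tilde H_k(\cF^{k+1}_{k+1})\bigr)$.
\item\label{d} If there is any $\Phi_d$-torsion, the largest $h$ with $r_{k,h}(d)>0$ is
\[
\max\bigl\{q-p+1\ \big|\ 0\leq p\leq q,\ \ \tilde H_k(\cF^k_p)\to\tilde H_k(\cF^{k+1}_q)\text{ is non-zero}\bigr\}.
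\]
Otherwise all these maps are zero.
\end{enumerate}
For $k=0$ and $k=1$ these formulas determine the module completely.
\end{thm}

\begin{proof}
The decomposition was proved in Section~\ref{sec:torsion}, and its free part vanishes since $\tilde h_k(\cF)=0$. For the same reason, $N_p=\tilde H_k(\cF_p)$.

Let $Z$ be the space of reduced $k$-cycles of $\cF$, and let $Z_p$ and $B_p$ be the spaces of reduced $k$-cycles and $k$-boundaries of $\cF_p$. By definition,
\[
N_p=Z_p/B_p,\quad
\tilde H_k(\cF^k_p)=Z_p,\quad
\tilde H_k(\cF^{k+1}_q)=Z/B_q,\quad
\tilde H_k(\cF^k)=Z .
\]
So for $p\leq q$ the maps $N_p\to N_q$ and $\tilde H_k(\cF^k_p)\to\tilde H_k(\cF^{k+1}_q)$ have the same rank, namely $c(p,q):=\dim Z_p/(Z_p\cap B_q)$. This rank is zero for $q\geq k+2$, and $\beta_h=\sum_pc(p,p+h)$.

\ref{a} By \eqref{eq:beta} with $h=0$, the left side equals
\[
\sum_{p=0}^{k+1}(\dim Z_p-\dim B_p)=
\sum_{p=0}^{k+1}\bigl(\tilde h_k(\cF^k_p)+\tilde h_k(\cF^{k+1}_p)-\tilde h_k(\cF^k)\bigr).
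\]
Since $\cF^k_{k+1}=\cF^k$, the term $\tilde h_k(\cF^k_{k+1})$ cancels one copy of $\tilde h_k(\cF^k)$.

\ref{b} By Proposition~\ref{prop:double}, $\dim H^-_{i+1}(\bt^{\rho_2};\KK)=\ell_i(d)+\ell_{i-1}(d)$ for $0\leq i\leq k$. The alternating sum telescopes to $\ell_k(d)$.

\ref{c} By \eqref{eq:beta} with $h=k+1$, we have $r_{k,k+2}(d)=\beta_{k+1}=c(0,k+1)$.

\ref{d} Let $h\geq1$. By \eqref{eq:beta}, an exponent $j\geq h$ occurs if and only if $\beta_{h-1}>0$. This means that $c(p,q)>0$ for some $p,q$ with $q-p+1=h$.

Finally, for $k=0$ formulas \ref{a} and \ref{c} give $r_{0,1}+2r_{0,2}$ and $r_{0,2}$. For $k=1$, formula \ref{c} gives $r_{1,3}$, and then \ref{a} and \ref{b} give $r_{1,1}+2r_{1,2}$ and $r_{1,1}+r_{1,2}$.
\end{proof}

\begin{rem}\label{rem:index}
In the arXiv version of \cite{ACLM}, the maximum in \ref{d} is printed as that of $i-j+1$ over the non-zero maps $\tilde H_k(\cF^k_j)\to\tilde H_k(\cF^{k+1}_{i-1})$. This is too large by one: if $r_{k,k+2}(d)>0$, then \ref{c} would make it at least $k+3$, against the bound $k+2$. Replacing $\cF^{k+1}_{i-1}$ by $\cF^{k+1}_i$ gives our statement. The printed decomposition also lets $d$ run over all positive integers, although the part $d=1$ is listed separately.
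\end{rem}

\section{Examples}\label{sec:examples}

\begin{example}
As in \cite[Example~6.1]{ACLM}, let $\Gamma$ be a path on four vertices, on which $\chi$ takes the values $4,18,12,9$ in this order. For $d=6$ the weights are $0,1,1,0$. So $\cF_0$ consists of the two end points, $\cF_1$ consists of the two outer edges, and $\cF_2=\cF$. For $k=0$ the sequence $N_0\to N_1\to N_2$ is $\KK\xrightarrow{\cong}\KK\to0$. Hence $\beta_0=2$, $\beta_1=1$, and the $\Phi_6$-primary part of $H_1(A^\chi_\Gamma;\KK)$ is $\Lambda/\langle\Phi_6^2\rangle$.
\end{example}

\begin{example}
The bound $k+2$ is attained for every $k\geq0$; compare \cite[Example~6.5]{ACLM} for $k=1$, and the sharpness example in \cite{BCM}. Let $\cF$ be the second barycentric subdivision of a $(k+1)$-simplex, which is a flag triangulation of a ball. Choose a $(k+1)$-simplex $\Delta\in\cF$ having the central barycenter as a vertex. No vertex of $\Delta$ lies on the boundary sphere. Let $\chi$ be $2$ on the vertices of $\Delta$ and $1$ on the others, and take $d=2$.

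The boundary sphere lies in $\cF_0$, and $\Delta$ is the only simplex missing from $\cF_{k+1}$. The fundamental cycle of the sphere bounds exactly one chain of $\cF$, and this chain involves $\Delta$. So $N_0\to N_{k+1}$ is non-zero, and $\Lambda/\langle(t+1)^{k+2}\rangle$ is a summand of $H_{k+1}(A^\chi_\Gamma;\KK)$.
\end{example}

\end{document}
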